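# A short proof of the growth theorem for ordinal-automatic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartzow proved that finite-word ordinal-automatic structures have relative growth at most $n^c$ infinitely often, for every $c>1$. He deduced that the random graph is not ordinal-automatic, and showed that no infinite integral domain is $(\alpha)$-automatic for $\alpha<\omega_1+\omega^\omega$. We give a short proof of all three results from the definitions. It uses no pumping, Cantor normal forms, cofinalities or first-order closure. The key observation is that when finitely many points are removed from an ordinal, at most one of the resulting intervals is as long as the whole. The proof also removes the restriction on $\alpha$: no infinite integral domain, in particular not the field of reals, is $(\alpha)$-automatic for any ordinal $\alpha$.

## 1. Definitions and results

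### Ordinal-automatic structures

Let $\Sigma$ be a finite alphabet with a blank letter. A *word* of ordinal length $\gamma$ is a map $w\colon\gamma\to\Sigma$ whose *support*, the set of positions carrying a non-blank letter, is finite. A tuple of words of equal length is read as one word with several tracks.

An *automaton* has a finite state set $Q$, sets of initial and final states, and a transition relation $\Delta\subseteq(Q\times\Sigma\times Q)\cup(2^Q\times Q)$. A *run* on $w$ is a map $\rho\colon\gamma+1\to Q$ such that

- $(\rho(\beta),w(\beta),\rho(\beta+1))\in\Delta$ for every $\beta<\gamma$;
- $(S_\lambda,\rho(\lambda))\in\Delta$ for every limit $\lambda\le\gamma$, where $S_\lambda$ is the set of states occurring cofinally below $\lambda$.

The word is accepted if some run has $\rho(0)$ initial and $\rho(\gamma)$ final. Since $S_\lambda$ is determined by any nonempty final segment of $\lambda$, runs can be cut and glued:

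> $(*)$ There is a run from $q$ to $q'$ on a concatenation $uv$ if and only if, for some state $s$, there are runs from $q$ to $s$ on $u$ and from $s$ to $q'$ on $v$.

Fix an ordinal $\alpha$. A *presentation* of a set $A$ is a surjection $\pi\colon L\to A$, where $L$ is the set of words of length $\alpha$ accepted by some automaton. We call $w\in L$ a *name* of $\pi(w)$. A relation $R$ on $A$ is *regular* if some automaton accepts, among the tuples of words of length $\alpha$, exactly the tuples of names of tuples in $R$.

A structure is *$(\alpha)$-automatic* if its domain has a presentation in which equality, its relations and the graphs of its operations are regular [6, 3]. The map $\pi$ need not be injective.

### Relative growth

Fix a presentation of $A$ and a finite set $\Phi$ of regular relations of positive arity. For finite $E\subseteq A$, write $a\sim_E b$ if

$$R(a,\bar e)\iff R(b,\bar e)\qquad\text{for all }R\in\Phi\text{ and all tuples }\bar e\text{ from }E.$$

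This equivalence relation has finitely many classes. A *transversal* of $\sim_E$ is a set containing exactly one element of each class. Transversals are called maximal $E$-$\Phi$-free sets in [3].

For a family $\mathcal F$ of subsets of $A$ with $\emptyset\in\mathcal F$, put

$$\nu(E)=\min_{G\text{ transversal of }\sim_E}\ \max\{|F| : F\in\mathcal F,\ F\subseteq G\},$$

$$\nu(n)=\inf\{\nu(E): E\in\mathcal F,\ |E|=n\},\qquad\text{where }\inf\emptyset=\infty .$$

### Results

In all three statements $\alpha$ is an arbitrary ordinal.

**Theorem 1 (Kartzow's growth theorem).** *Suppose $\mathcal F$ contains arbitrarily large finite sets. Then for every real $c>1$ there are infinitely many $n$ with $\nu(n)\le n^c$.*

In [3] the family is only said to be infinite, but the proof there begins by choosing an arbitrarily large finite member. The hypothesis as we state it is necessary, since otherwise $\nu(n)=\infty$ for all large $n$.

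**Corollary 2 (Kartzow).** *The random graph is not $(\alpha)$-automatic.*

**Theorem 3.** *No infinite ring without zero divisors is $(\alpha)$-automatic. In particular, no infinite integral domain or field is $(\alpha)$-automatic.*

## 2. Previous work and what is new

Delhommé [1] introduced relative growth. He proved a linear bound for word-automatic structures and a polynomial bound for tree-automatic structures, and so excluded the random graph from both classes. Khoussainov, Nies, Rubin and Stephan [5] independently showed that the random graph is not word-automatic, and proved the same for infinite integral domains. Kartzow and Schlicht [4] used pumping to obtain growth lemmas for locally finite relations and monoids over ordinals.

Kartzow [3] proved Theorem 1 and Corollary 2. He proved Theorem 3 for integral domains under the restriction $\alpha<\omega_1+\omega^\omega$. His proofs are the only earlier ones I know.

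The main work in [3] is to move the support of a word into a small, explicit set of positions. This set is built from Cantor normal form coefficients and shifts by multiples of $\omega_1$. The letters are moved by a double induction with several cases. That induction relies on two pumping lemmas of Huschenbett, Kartzow and Schlicht [2], one for countable and one for uncountable cofinality. For integral domains, [3] also takes from [2] an automatic well-order, injective presentations and closure under first-order definitions. The last two are the source of the restriction on $\alpha$.

Two things are new here.

1. **The explicit positions and all the pumping are unnecessary.** We choose representative words arbitrarily, requiring only that intervals of the same order type receive the same choices. One recurrence then shows that every such choice gives polynomial growth of supports.
2. **Theorem 3 holds for every ordinal.** Our argument uses only the given automata, with their tracks permuted. It needs neither first-order closure nor injectivity.

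Several ideas are borrowed. Replacing the parts of a word outside the parameters by parts on which the automata behave alike goes back to [1, 5]. Classifying words on intervals by their state transitions, together with induction on the underlying order, is used to bound ranks in [4, 6]. The final comparison of $2^{c^i}$ with $2^{\mathrm{poly}(i)}$ is from [3], and the map $(a,b)\mapsto at+b$ is from [5, Theorem 3.10]. No result of these papers is assumed below.

## 3. The key lemma

**Lemma.** *Fix a presentation of $A$ and a finite set $\Phi$ of regular relations. For every finite $E\subseteq A$ there are finite sets $E\subseteq A_0\subseteq A_1\subseteq\cdots\subseteq A$ and a polynomial $P$ such that, for all $i\in\mathbb N$,*

**(a)** *$A_{i+1}$ meets every class of $\sim_{A_i}$;*

**(b)** *$|A_i|\le 2^{P(i)}$.*

**Proof.** *Construction.* Fix an automaton for $L$ and one for each relation in $\Phi$. The *profile* of a word $u$ is the set of triples $(M,q,q')$ such that $M$ is one of these automata and has a run from $q$ to $q'$ when its first track holds $u$ and any other tracks are blank.

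There are finitely many profiles. For each ordinal $\gamma\le\alpha$, choose one word of length $\gamma$ for each profile that occurs at this length. Let $W(\gamma)\subseteq\gamma$ be the union of the supports of the chosen words. It is a finite set.

A set $X=\{x_1<\dots<x_k\}$ in an ordinal $\gamma\le\alpha$ has $k+1$ possibly empty *gaps*

$$[0,x_1),\quad [x_1+1,x_2),\quad\dots,\quad [x_k+1,\gamma).$$

The empty set has the single gap $[0,\gamma)$. To *refine* $X$ is to add to it, in each gap, the copy of $W(\delta)$, where $\delta$ is the order type of that gap. The copy is taken under the order isomorphism from $\delta$ onto the gap.

Let $X_0\subseteq\alpha$ be a finite set containing the support of one name of each element of $E$. Let $X_{i+1}$ be the refinement of $X_i$, and put

$$A_i=\{\pi(w): w\in L,\ \operatorname{supp}(w)\subseteq X_i\}.$$

*Proof of (a).* Let $v\in L$. In each gap of $X_i$, replace the factor of $v$ by the chosen word of the same length and profile. Keep the letters at the positions in $X_i$. The resulting word $w$ has length $\alpha$ and support in $X_{i+1}$.

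Let $M$ be one of the fixed automata, and fill its tracks after the first with words $\bar u$ supported in $X_i$. At the positions in $X_i$, the inputs $(v,\bar u)$ and $(w,\bar u)$ agree. On each gap, $\bar u$ is blank, so the two inputs allow runs between the same pairs of states. By $(*)$, $M$ accepts both inputs or neither.

For the automaton of $L$, this gives $w\in L$, so $\pi(w)\in A_{i+1}$. For the other automata it gives $\pi(w)\sim_{A_i}\pi(v)$, because every element of $A_i$ has a name supported in $X_i$.

*Proof of (b).* For $\gamma\le\alpha$, let $N_\gamma(i)$ be the number of gaps after $i$ refinements of the empty subset of $\gamma$. Refinement acts on each gap separately and depends only on its order type. Hence a set whose gaps have types $\gamma_0,\dots,\gamma_k$ has

$$N_{\gamma_0}(i)+\dots+N_{\gamma_k}(i)\tag{1}$$

gaps after $i$ refinements.

We show by transfinite induction on $\gamma$ that $N_\gamma$ is bounded by a polynomial, which may depend on $\gamma$. The first refinement of the empty set is $W(\gamma)$. Let its gaps have types $\gamma_0,\dots,\gamma_k\le\gamma$. Every gap but the last lies below some point $x<\gamma$, so its type is at most $x<\gamma$. **Thus at most one $\gamma_j$ equals $\gamma$**, and (1) gives

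$$N_\gamma(i+1)\ \le\ N_\gamma(i)+\sum_{j:\ \gamma_j<\gamma}N_{\gamma_j}(i).$$

The sum on the right has a fixed finite number of terms, possibly none. By the induction hypothesis it is at most $C(i+1)^d$ for some $C,d\in\mathbb N$. Since $N_\gamma(0)=1$, we get $N_\gamma(i)\le 1+Ci^{d+1}$, which completes the induction.

Applying (1) to $X_0$ shows that $|X_i|$ is bounded by a polynomial in $i$. Finally, $|A_i|\le|\Sigma|^{|X_i|}$. ∎

## 4. Proofs of the results

**Proof of Theorem 1.** Suppose instead that $\nu(n)>n^c$ for all $n\ge n_0$, where $n_0\ge2$. Choose a finite $F_0\in\mathcal F$ with $|F_0|\ge n_0$, and apply the lemma with $E=F_0$.

Suppose we have $F_i\in\mathcal F$ with $F_i\subseteq A_i$ and $|F_i|\ge n_0$. Each class of $\sim_{F_i}$ is a union of classes of $\sim_{A_i}$. So by (a), $A_{i+1}$ contains a transversal of $\sim_{F_i}$. By the definition of $\nu$, this transversal contains a set $F_{i+1}\in\mathcal F$ with

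$$|F_{i+1}|\ \ge\ \nu(|F_i|)\ >\ |F_i|^c .$$

By induction, $|A_i|\ge|F_i|\ge 2^{c^i}$ for all $i$. This contradicts (b). ∎

**Proof of Corollary 2.** Suppose the random graph is $(\alpha)$-automatic. Let $\Phi$ consist of the edge relation, and let $\mathcal F$ consist of all sets of vertices. If $E$ is a finite set of vertices and $S\subseteq E$, then some vertex is adjacent to every element of $S$ and to no element of $E\setminus S$. So $\sim_E$ has $2^{|E|}$ classes, and $\nu(n)=2^n$ for all $n$. This contradicts Theorem 1. ∎

**Proof of Theorem 3.** Suppose $A$ is an infinite $(\alpha)$-automatic ring without zero divisors. Let $\Phi$ consist of the following four relations in $(x,y,z)$:

$$x=y+z,\qquad x+z=y,\qquad x=yz,\qquad yx=z .$$

Each is the graph of addition or multiplication with its coordinates permuted, so each is regular. Apply the lemma to a two-element set $E$.

For $y,z\in A_i$, the first three relations show that each of $y+z$, $y-z$ and $yz$ is alone in its $\sim_{A_i}$-class. Hence (a) gives

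$$y+z,\ \ y-z,\ \ yz\ \in A_{i+1}\qquad\text{for all }y,z\in A_i. \tag{2}$$

Fix $i$, and consider the finitely many equations $yx=z$ with $y,z\in A_{i+1}$ and $y\ne0$. Each has at most one solution $x$, as there are no zero divisors. Since $A$ is infinite, some $t\in A$ solves none of them. By the fourth relation, this property depends only on the $\sim_{A_{i+1}}$-class of $t$. So by (a) we may take $t\in A_{i+2}$.

By (2), the map $(a,b)\mapsto at+b$ sends $A_i\times A_i$ into $A_{i+4}$. It is injective there. Indeed, $at+b=a't+b'$ implies $(a-a')t=b'-b$, and both $a-a'$ and $b'-b$ lie in $A_{i+1}$ by (2). The choice of $t$ forces $a=a'$, and then $b=b'$.

Thus $|A_{i+4}|\ge|A_i|^2$ for all $i$. Since $|A_0|\ge2$, we get $|A_{4i}|\ge2^{2^i}$, contradicting (b). ∎

## References

[1] C. Delhommé, *Automaticité des ordinaux et des graphes homogènes*, C. R. Acad. Sci. Paris, Ser. I **339** (2004), 5–10.

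[2] M. Huschenbett, A. Kartzow and P. Schlicht, *Pumping for ordinal-automatic structures*, Computability **6**(2) (2017), doi:10.3233/COM-160057.

[3] A. Kartzow, *The field of the reals and the random graph are not finite-word ordinal-automatic*, J. Autom. Lang. Comb. **20**(1) (2015), 27–43. Comparisons above refer to the version arXiv:1410.5197.

[4] A. Kartzow and P. Schlicht, *Structures without scattered-automatic presentation*, CiE 2013, Lecture Notes in Comput. Sci. **7921**, Springer, 2013, 273–283. Full version: arXiv:1304.0912.

[5] B. Khoussainov, A. Nies, S. Rubin and F. Stephan, *Automatic structures: richness and limitations*, Log. Methods Comput. Sci. **3**(2:2) (2007), 1–18.

[6] P. Schlicht and F. Stephan, *Automata on ordinals and automaticity of linear orders*, Ann. Pure Appl. Logic **164** (2013), 523–527.
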